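# A short proof of the Petean–Ruiz bounds for the Yamabe constants of S²×ℝ³ and S³×ℝ²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petean and Ruiz proved that $Y(S^2\times\mathbb R^3)>0.63\,Y(S^5)$ and $Y(S^3\times\mathbb R^2)>0.75\,Y(S^5)$ by numerically comparing isoperimetric profiles. We give a one-page proof that uses only the sharp Sobolev inequality, conformal invariance and Hölder's inequality. It yields the larger constants $(64/243)^{1/5}>0.765$ and $(8/9)^{4/5}>0.91$, and it works in all dimensions.

## 1. Introduction

Let $X$ be a Riemannian manifold without boundary, not necessarily compact, of dimension $m\ge3$ and with scalar curvature $s$. Its Yamabe constant is

$$
Y(X)=\inf_{0\ne u\in C_c^\infty(X)}\frac{\int_X\big(a_m|\nabla u|^2+s\,u^2\big)}{\|u\|_{p_m}^2},
\qquad a_m=\frac{4(m-1)}{m-2},\quad p_m=\frac{2m}{m-2}.
$$

It depends only on the conformal class of the metric. By approximation, the infimum is unchanged if we allow compactly supported Lipschitz functions. On the product of a closed manifold with $\mathbb R^n$ it is also unchanged if we allow all of $H^1$, as in [PR2].

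Products carry the product metric. The unit round sphere is $S^m$, its volume is $\omega_m$, and $Y_m=Y(S^m)$.

We prove the main theorem of Petean and Ruiz [PR2, Theorem 1.4] in the following stronger form.

**Theorem 1.**

$$
Y(S^2\times\mathbb R^3)\ \ge\ \Big(\frac{64}{243}\Big)^{1/5}Y_5\ >\ 0.63\,Y_5,
\qquad
Y(S^3\times\mathbb R^2)\ \ge\ \Big(\frac89\Big)^{4/5}Y_5\ >\ 0.75\,Y_5 .
$$

Bounds of this kind are the input for the explicit surgery and gap theorems of Ammann, Dahl and Humbert [ADH2].

### Previous results

Petean and Ruiz [PR1, PR2] bound the isoperimetric profile of the product from below by a multiple of that of a sphere, and then symmetrize. Their comparison uses Pedrosa's description of isoperimetric regions in cylinders, the product theorems of Ros and Morgan, and Bayle's concavity theorem. It also needs numerical verification on several ranges of volume, separately for each pair of dimensions.

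Ruiz and Vázquez Juárez [RV] refined this method, again with numerical verification. To my knowledge, their constants are the best previously known in dimensions 4 and 5. The table lists lower bounds for $Y(X)/Y_{\dim X}$.

| $X$ | [PR1, PR2] | [RV] | This paper |
|---|---|---|---|
| $S^2\times\mathbb R^3$ | 0.63 | 0.75 | $(64/243)^{1/5}>0.765$ |
| $S^3\times\mathbb R^2$ | 0.75 | 0.83 | $(8/9)^{4/5}>0.910$ |
| $S^2\times\mathbb R^2$ | 0.68 | 0.78 | $(3/4)^{3/4}>0.805$ |
| $S^7\times\mathbb R^2$ | 0.747 | – | $(48/49)^{8/9}>0.981$ |
| $S^8\times\mathbb R^2$ | 0.626 | – | $(63/64)^{9/10}>0.985$ |

Ammann, Dahl and Humbert [ADH1, Theorem 2.3] gave an analytic lower bound for $Y(V\times W)$ in terms of $Y(V)$ and $Y(W)$. It requires both factors to have dimension at least 3, so it does not apply to any product of dimension 5.

### What is new

We prove a product inequality in which one factor is a line. If $\dim X=m$ and $Y(X)\ge0$, put

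$$
y(X)=\big(Y(X)/Y_m\big)^m .
$$

**Proposition 2.** If $X$ has dimension $m\ge3$ and scalar curvature $s\ge0$, then

$$
y(X\times\mathbb R)\ \ge\ \Big(\frac{m(m-2)}{(m-1)^2}\Big)^{m}\,y(X).
$$

Theorem 1 follows by applying this once to $S^3\times\mathbb R$ and twice starting from $S^2\times\mathbb R$. The isoperimetric comparisons and the symmetrization theorem that serve as tools in [PR2, Theorems 1.1–1.3] are not needed, and we do not reprove them.

The function $h$ below and its gradient estimate come from [ADH1]. The use of $S^2\times\mathbb R$ as a three-dimensional factor appears in [ADH2, §4.1]. Inequality (3) is a case of Sz.-Nagy's sharp inequality [N]. We read it off from a cylinder, in the spirit of [AFP], so that its constant never has to be computed. Splitting off variables is also familiar from the theory of Lieb–Thirring constants [LW, FGL].

## 2. The proof

The only theorem we quote is the sharp Sobolev inequality of Aubin and Talenti [A, T], in its spherical form

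$$
Y_m=m(m-1)\,\omega_m^{2/m}\qquad(m\ge3). \tag{1}
$$

Let $S^m_r\subset\mathbb R^{m+1}$ be the sphere of radius $r$. The map $(z,t)\mapsto e^{t/r}z$ is a conformal diffeomorphism from $S^m_r\times\mathbb R$ onto $\mathbb R^{m+1}\setminus\{0\}$. By stereographic projection, the latter is conformal to an open subset of $S^{m+1}$. Test functions extend by zero, so

$$
Y(S^m_r\times\mathbb R)\ \ge\ Y_{m+1}\qquad(m\ge2,\ r>0). \tag{2}
$$

### Proof of Proposition 2

Write $N=m+1$ and $p=p_N$, so that $2/p+2/N=1$. The idea is to compare each line $\{x\}\times\mathbb R$ with a round cylinder whose radius depends on $x$.

**Step 1: an inequality on the line.** Given $\lambda>0$, choose $r$ so that $S^m_r$ has volume $1/\lambda$. By (1), its scalar curvature is $m(m-1)r^{-2}=Y_m\lambda^{2/m}$. Apply (2) to a function $\varphi\in C_c^\infty(\mathbb R)$ of $t$ alone, and multiply by $\lambda$. This gives

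$$
Y_N\,\lambda^{2/N}\Big(\int_{\mathbb R}|\varphi|^p\Big)^{2/p}
\ \le\ a_N\int_{\mathbb R}(\varphi')^2+Y_m\,\lambda^{2/m}\int_{\mathbb R}\varphi^2 . \tag{3}
$$

The inequality is trivially true for $\lambda=0$ as well.

**Step 2: integration over $X$.** Let $f\in C_c^\infty(X\times\mathbb R)$ satisfy $\int|f|^p=1$. Put

$$
\rho(x)=\int_{\mathbb R}|f(x,t)|^p\,dt,\qquad
h(x)=\Big(\int_{\mathbb R}f(x,t)^2\,dt\Big)^{1/2},\qquad
\kappa=\frac{a_N}{a_m}\,\frac{Y(X)}{Y_m}\ge0 .
$$

Use (3) with $\varphi=f(x,\cdot)$ and $\lambda=\kappa^{m/2}\rho(x)$. The left side becomes $Y_N\kappa^{m/N}\rho(x)$. Since $\int_X\rho=1$, integrating over $X$ gives

$$
Y_N\,\kappa^{m/N}\ \le\ a_N\int_{X\times\mathbb R}(\partial_tf)^2+\frac{a_N}{a_m}\,Y(X)\int_X\rho^{2/m}h^2 . \tag{4}
$$

**Step 3: the last term.** Hölder's inequality gives

$$
\int_X\rho^{2/m}h^2\ \le\ \Big(\int_X\rho\Big)^{2/m}\|h\|_{p_m}^2=\|h\|_{p_m}^2 .
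$$

The function $h$ has compact support, and it is Lipschitz by the triangle inequality in $L^2(\mathbb R)$. Where $h>0$ we have $h\nabla h=\int f\,\nabla_xf\,dt$, so Cauchy–Schwarz gives

$$
|\nabla h|^2\le\int_{\mathbb R}|\nabla_xf|^2\,dt .
$$

This also holds almost everywhere on $\{h=0\}$, since $\nabla h=0$ almost everywhere there. Using the definition of $Y(X)$, and then $a_N<a_m$ and $s\ge0$, we bound the last term of (4) by

$$
\frac{a_N}{a_m}\,Y(X)\,\|h\|_{p_m}^2
\ \le\ \frac{a_N}{a_m}\int_X\big(a_m|\nabla h|^2+s\,h^2\big)
\ \le\ \int_{X\times\mathbb R}\big(a_N|\nabla_xf|^2+s\,f^2\big).
$$

Therefore

$$
Y_N\,\kappa^{m/N}\ \le\ \int_{X\times\mathbb R}\big(a_N|\nabla f|^2+s\,f^2\big).
$$

The scalar curvature of $X\times\mathbb R$ is $s$, so taking the infimum over $f$ yields

$$
y(X\times\mathbb R)\ \ge\ \kappa^m=(a_N/a_m)^m\,y(X).
$$

Finally, $a_N/a_m=m(m-2)/(m-1)^2$. ∎

### Proof of Theorem 1

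By (2), $y(S^2\times\mathbb R)\ge1$ and $y(S^3\times\mathbb R)\ge1$. The factor in Proposition 2 is $(3/4)^3$ for $m=3$ and $(8/9)^4$ for $m=4$. Hence

$$
y(S^3\times\mathbb R^2)\ge\Big(\frac89\Big)^4,
\qquad
y(S^2\times\mathbb R^3)\ge\Big(\frac89\Big)^4\Big(\frac34\Big)^3=\frac{64}{243}.
$$

Take fifth roots. Both roots exceed $3/4$, because

$$
\Big(\frac89\Big)^4>\frac{64}{243}>\frac14>\frac{243}{1024}=\Big(\frac34\Big)^5 . \qquad ∎
$$

## 3. Further consequences

The other explicit Yamabe bounds of [PR2] also follow, with better constants. Theorem 1 does not depend on this section.

For $k\ge2$, $n\ge1$ and $N=k+n$, put

$$
c_{k,n}=\left(\frac{(k-1)^{k+1}\,(N-1)^{N-1}}{k^k\,(N-2)^N}\right)^{1/N}.
$$

For a closed manifold, let $\sigma$ denote the Yamabe invariant, the supremum of $Y$ over all metrics.

**Corollary 3.**

(a) $Y(S^k\times\mathbb R^n)\ge c_{k,n}Y_N$.

(b) $\sigma(S^k\times W)\ge c_{k,n}Y_N$ for every closed $n$-manifold $W$.

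(c) If $(M^k,g)$ is closed and connected, with $\operatorname{Ric}\ge(k-1)g$ and volume $V$, then

$$
Y(M\times\mathbb R^n)\ \ge\ (V/\omega_k)^{2/N}\,c_{k,n}\,Y_N .
$$

*Proof.* Put $b_m=(m-1)^{m-1}/(m-2)^m$. The factor in Proposition 2 equals $b_{m+1}/b_m$, so the factors telescope. For every $M^k$ of nonnegative scalar curvature we get

$$
y(M\times\mathbb R^n)\ \ge\ \frac{b_N}{b_{k+1}}\,y(M\times\mathbb R)=c_{k,n}^N\,y(M\times\mathbb R). \tag{5}
$$

Part (a) follows from (5) and (2).

Part (b) follows from (a) exactly as in [PR2]. By [AFP, Theorem 1.1], for any metric $g_W$ on $W$, the Yamabe constant of $(S^k\times W,\ g_{S^k}+r\,g_W)$ tends to $Y(S^k\times\mathbb R^n)$ as $r\to\infty$.

Under the hypotheses of (c), Petean [P, Theorem 1.2] proved that $Y(M\times\mathbb R)\ge(V/\omega_k)^{2/(k+1)}Y_{k+1}$. That is, $y(M\times\mathbb R)\ge(V/\omega_k)^2$. Insert this in (5). ∎

Part (a) gives the remaining rows of the table, and so strengthens [PR2, Theorem 1.6]. Part (b) strengthens [PR2, Theorem 1.5]. Part (c) improves the bound that [PR2, Theorem 1.7] gives for each of the pairs $(k,n)=(2,3),(3,2),(7,2),(8,2)$ with the profile comparisons proved there.

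For example, the normalized Einstein metric on $\mathbb{HP}^2$ has $V/\omega_8=2^8/7^3$ (see [PR2, §1]). Part (c) gives $Y(\mathbb{HP}^2\times\mathbb R^2)>0.92\,Y_{10}$, in place of $0.59\,Y_{10}$.
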